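\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title[Complement-equivalent arithmetic Zariski pairs]
{Degrees and number fields of complement-equivalent arithmetic Zariski pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper it is shown that complement-equivalent arithmetic Zariski pairs of degree $d$ exist if
and only if $d\geq 7$. These are pairs of Galois-conjugate plane curves with homeomorphic complements
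and non-homeomorphic embeddings. The example of Artal and Cogolludo has degree~$10$, has five
components, and is defined over $\QQ(\sqrt3)$.

The phenomenon also occurs over every number field, to the largest possible extent. For each such field
a curve with two components is constructed whose conjugates all have the same complement, and have
homeomorphic embeddings only when they are equal or complex conjugate.
\end{abstract}

\maketitle

\section*{Introduction}

This work determines the degrees in which Galois conjugation can change the embedded topology of a
plane curve without changing its complement, and shows that the number field imposes no restriction.
The tools are graph manifolds, Cremona transformations, elliptic surfaces, and Belyi maps.

Two reduced curves $\cC,\cC'\subset\PP^2$ form a \emph{Zariski pair} if they have the same
combinatorics and $(\PP^2,\cC)$, $(\PP^2,\cC')$ are not homeomorphic, see~\cite{ACT}. The pair is
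\emph{arithmetic} if the curves have conjugate equations over a number field. It is
\emph{complement-equivalent} if $\PP^2\setminus\cC$ and $\PP^2\setminus\cC'$ are homeomorphic. There
are no Zariski pairs of degree at most~$5$, by a theorem of Degtyarev~\cite{Deg90}. Arithmetic pairs
were found by Artal, Carmona, and Cogolludo~\cite{ACC}, and in degree~$6$ by Shimada~\cite{Shi}.
Arbitrarily large tuples over cyclotomic fields appear in~\cite{ACM}; their complements are not
homeomorphic.

Artal and Cogolludo~\cite{AC} proved that an arithmetic pair can be complement-equivalent. They start
from the conjugate sextics $\cC_\pm$ of Eyral and Oka~\cite{EO} and find a line $L$ such that
$\cC_+\cup L$ and $\cC_-\cup L$ have isomorphic complements. After adding three more lines, they
distinguish the resulting curves of degree~$10$ by a braid monodromy computation. They leave open the
case of $\cC_\pm\cup L$.

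Their theorem is improved here in two directions. First, complement-equivalent arithmetic Zariski pairs
exist exactly in the degrees $d\geq7$ (Theorem~\ref{thm-degree}), and the minimum is attained by
$\cC_\pm\cup L$. The main point is the exclusion of degree~$6$, for arbitrary singularities and
arbitrary homeomorphisms of the complements. Second, over any number field $K$ there is a curve with two
components whose conjugates have isomorphic complements and a different embedded topology for each
archimedean place of~$K$ (Theorem~\ref{thm-field}). One component is not enough as soon as $K$ has three
such places (Proposition~\ref{prop-irr}).

Two earlier results are essential: Degtyarev's classification of simple sextics~\cite{Deg08}, and
Hemmig's theorem that irreducible curves of degree at most~$7$ with isomorphic complements are
projectively equivalent~\cite[Corollary~1.2]{Hem}. The theory of Waldhausen and Neumann is used much as
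in the work of Popescu-Pampu~\cite{PP} on surface singularities and of Shirane~\cite{Shr} on plane
curves.

In Section~\ref{sec-stable} several classes of sextics are shown to be insensitive to Galois
conjugation. In Section~\ref{sec-degree} a homeomorphism between complements of sextics is replaced by a
Cremona transformation, and the study of these transformations leads to Theorem~\ref{thm-degree}.
Section~\ref{sec-field}, which is independent of the others, deals with arbitrary number fields.

\section{Galois conjugates of sextics}\label{sec-stable}

All curves are reduced. We write $\cC\sim\cC'$ if $\cC'$ is rigidly isotopic (that is, joined by an
equisingular deformation) to $\cC$ or to its complex conjugate. In that case the embeddings are
homeomorphic. A curve will be called \emph{stable} if $\cC^\gamma\sim\cC$ for all $\gamma\in\Aut(\CC)$.
Equisingular strata are constructible sets defined over~$\QQ$. Hence $\Aut(\CC)$ permutes the rigid
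isotopy classes, and stability depends only on the class.

\subsection{Simple sextics}\label{ss-simple}
\mbox{}

Let $\cC$ be a \emph{simple} sextic, i.e. one with only $\bA\bD\bE$ singularities. The minimal
resolution of the double plane branched along $\cC$ is a K3 surface, and the total Milnor number
satisfies $\mu\leq19$. The \emph{homological type} of $\cC$ consists of the second homology lattice of
this surface, the pull-back $h$ of the class of a line, and the set of classes of exceptional curves.

\begin{thm}[{\cite{Deg08}, see also \cite[Theorem~4.6]{AD}}]\label{thm-deg}
Two simple sextics satisfy $\cC\sim\cC'$ if and only if their homological types are isomorphic.
\end{thm}

Let us blow up triple points of the reduced total transform of $\cC$ until none is left. We obtain a
surface $V$ on which the reduced total transform $B$ belongs to $|-2K_V|$ and has only points of
type~$\bA_n$. Those with $n\geq2$ will be called \emph{higher points}. The local picture is as follows.
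\begin{enumerate}
\item[(V1)] A point $\bA_n$ of $\cC$ is not modified.
\item[(V2)] Over $\bD_{2k}$ or $\bD_{2k+1}$ there are $k-1$ successive free centers. Each branch passes
either through the first one only or through all of them. The point $\bD_{2k}$ produces only nodes.
The point $\bD_{2k+1}$ produces one higher point, of type $\bA_3$, on the singular branch.
\item[(V3)] Over $\bE_6$ there is one center and one higher point, of type $\bA_5$.
\item[(V4)] Over $\bE_7$ and $\bE_8$ there are three and four centers respectively, and only nodes. The
curvettes of the exceptional curves have multiplicity sequences $(1)$, $(1,1)$, $(2,1,1)$ and, for
$\bE_8$, also $(3,2,1,1)$.
\end{enumerate}

\begin{lema}\label{lem-lattice}
If $B$ has no higher point, or if its only higher point is of type $\bA_5$, then $\cC$ is stable.
\end{lema}

\begin{proof}
Let $\tilde S$ be the primitive hull of $h$ and the exceptional classes. It is computed in the
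N\'eron-Severi group, so it is the same for $\cC$ and $\cC^\gamma$. Its orthogonal complement $N$ has
signature $(2,19-\mu)$ and discriminant group $(\ZZ/2)^a\times(\ZZ/3)^b$ with $b\leq1$. By
Theorem~\ref{thm-deg}, it suffices to see that $N$ is unique in its genus and that $O(N)$ surjects onto
the isometry group of the discriminant form.

If $N$ has rank at least $3$ this is \cite[Theorem~1.14.2]{Nik}. The hypothesis of that theorem at the
prime $3$ is $\operatorname{rk}N\geq b+2$. At the prime $2$ it requires, when $a=\operatorname{rk}N$,
an even orthogonal summand $(\ZZ/2)^2$ of the discriminant form, and one always exists for $a\geq3$.
If $N$ has rank~$2$, its determinant is $3$, $4$ or $12$. Then $N$ is one of the positive definite
lattices $A_2$, $\langle2\rangle^2$, $A_2(2)$, $\langle2\rangle\oplus\langle6\rangle$. Their
discriminant forms are distinct, with isometry groups of orders $2$, $2$, $12$, $2$, all induced by
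$O(N)$.
\end{proof}

\subsection{Rational elliptic surfaces}
\mbox{}

Elliptic surfaces are assumed to be relatively minimal and to have a section. A fiber will be called
\emph{special} if its type is $I_1$, $II$, $III$ or $IV$. The torsion of the Mordell-Weil group of a
rational elliptic surface is cyclic of order at most~$6$, or one of $(\ZZ/2)^2$, $\ZZ/2\times\ZZ/4$,
$(\ZZ/3)^2$, see~\cite{OS}. The only one with a section of order~$5$ is~\cite{MP}
\[
S_5:\ y^2+(1-t)xy-ty=x^3-tx^2 .
\]
It has fibers $I_5$ at $0,\infty$ and fibers $I_1$ at the roots of $t^2-11t-1$. The last two are
exchanged by an automorphism lifting $t\mapsto-1/t$. The negative curves of $S_5$ are its five sections
and the components of the fibers $I_5$, and they are all defined over~$\QQ$.

The next lemma uses the classical period map of an anticanonical pair, cf.~\cite{Loo}.

\begin{lema}\label{lem-ell}
Let $S$ be a rational elliptic surface with finitely many marked fibers, at most one of them special.
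If a marked fiber has type $I_1$, assume $S\not\cong S_5$. Let $\gamma\in\Aut(\CC)$. After composing
$\gamma$ with complex conjugation if necessary, there is a deformation from $S$ to $S^\gamma$ along
which the classes of the $(-2)$-curves and the types of the marked fibers are constant, and which
induces the same map on Picard groups as~$\gamma$.
\end{lema}

\begin{proof}
Let $F$ be the special marked fiber, or an unmarked smooth fiber if there is none. Choose a birational
morphism $S\to\PP^2$, and perform first the blow-ups at singular points of the image of $F$. We get a
pair $(S_0,F)$, from which $S$ is obtained by blowing up smooth points $p_1,\dots,p_k$ of $F$, with
repetitions allowed. Let $\Lambda\subset\Pic S$ be the orthogonal complement of the components of $F$,
and $\chi:\Lambda\to\Pic^0F$ the restriction map. Let $R\subset\Lambda$ be spanned by $F$ and the
$(-2)$-curves disjoint from~$F$.

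Let us move the $p_i$ in their components, and also $F$ if it is smooth, keeping $\chi(R)=0$. The
surface remains elliptic. By Riemann-Roch, a class $r\in\Lambda$ with $r^2=-2$ is effective up to sign
if and only if $\chi(r)=0$. There are finitely many such classes modulo~$F$. On the Zariski open set
where $\chi(r)\neq0$ for all those outside $R$, the set of effective ones is locally constant. Hence so
is the set of classes of $(-2)$-curves. We must check that $S$ and $S^\gamma$ lie in the same
irreducible family.

If $F$ is of type $II$, $III$ or $IV$, its plane image is a cuspidal cubic, a conic with a tangent, or
three concurrent lines. So $(S_0,F)$ can be defined over $\QQ$ together with all components and
exceptional curves. The condition $\chi(R)=0$ is affine-linear in the $p_i$, and it defines an affine
space over~$\QQ$.

If $F$ is smooth or of type $I_1$, the surface with its blow-up structure is determined by $F$ and
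$\chi:\Lambda/R\to\Pic^0F$, and every homomorphism occurs. Here $\Lambda/R$ is the Mordell-Weil group
of $S$. Since distinct torsion sections are disjoint, $\chi$ is injective on the torsion subgroup $G$.
The homomorphisms with a given restriction to $G$ form a coset of a power of $\Pic^0F$, so only the pair
$(F,\chi|_G)$ matters. For $I_1$, the group $G$ is cyclic of order $1,2,3,4$ or $6$. Its embedding in
$\CC^*$ is unique up to inversion, which is induced by an automorphism of~$F$. For smooth $F$, the
pairs $(F,\chi|_G)$ form an irreducible modular curve, except for $G=(\ZZ/3)^2$, where there are two
complex conjugate components.

Finally, the other marked fibers are smooth or reducible. The smooth ones can be moved freely. The
reducible ones are followed through the classes of their components. Their type can only jump from
$I_2,I_3$ to $III,IV$, on a proper closed subset which we remove.
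\end{proof}

Lemma~\ref{lem-ell} will be applied in two situations.
\begin{enumerate}
\item[(E1)] Let a simple sextic be the union of two, possibly reducible, cubics $\cC_1,\cC_2$. At each
base point of their pencil one of them is smooth. So the pencil defines a rational elliptic surface
with marked fibers $F_1,F_2$. The total transform of the sextic consists of $F_1$, $F_2$, sections and
$(-2)$-curves. Hence a deformation as in the lemma blows down to a rigid isotopy, and the sextic is
stable whenever the lemma applies.
\item[(E2)] A \emph{trigonal curve} is a curve $T:y^3+a(t)y+b(t)=0$, with $\deg a\leq4$ and
$\deg b\leq6$, in the ruled surface $\Sigma_2$. It is disjoint from the negative section~$E$. If its
singularities are simple, the double cover branched along $T\cup E$ gives a rational elliptic surface.
A deformation as in the lemma is equisingular for the union of $T$, $E$ and the marked fibers.
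\end{enumerate}

\subsection{Non-simple sextics}
\mbox{}

\begin{prop}\label{prop-nonsimple}
Every sextic with a non-simple singular point is stable.
\end{prop}

\begin{proof}
Let $P=[0:1:0]$ be such a point. Either it has multiplicity at least~$4$, or it is a triple point with
a triple point in its first neighborhood.

\emph{Multiplicity at least $4$.} The equation is $v\cdot(ay^2+by+c)$, where $v,a,b,c$ are forms in
$x,z$ and $\gcd(a,b,c)=1$. If $a=0$, fix the multiplicities of the roots of $v$ and $b$ and their
coincidences. This gives an irreducible equisingular family defined over~$\QQ$.

Assume $a\neq0$ and put $\Delta=b^2-4ac$. Let $x_1,\dots,x_n$ be the distinct roots of $va\Delta$, which
we may suppose finite, and let $r_i,p_i,q_i$ be their multiplicities in $v,a,\Delta$. Blow up $P$. By
the quadratic formula, these numbers determine the Puiseux exponents of the branches on the fiber
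$x=x_i$, their mutual contact, and their contact with the exceptional section. So the curves with given
$(r_i,p_i,q_i)$ form an equisingular family. Such a curve is given by the $x_i$, by the leading
coefficients of $a$ and $\Delta$ (call the latter $\kappa$), and by a solution of
$b^2\equiv\Delta\bmod a$, subject to open conditions. At $x_i$ the congruence is a linear condition on
$b$ if $q_i\geq p_i$. If $q_i<p_i$, then $q_i$ is even, and the condition becomes affine-linear after
choosing $s_i$ with
\begin{equation}\label{eq-roots}
s_i^2=\kappa\prod_{j\neq i}(x_i-x_j)^{q_j}.
\end{equation}
Thus the components of the parameter space correspond to those of the covering~\eqref{eq-roots}. If
some $q_j$ is odd, moving $x_i$ around $x_j$ changes the sign of $s_i$ alone, so the covering is
connected. If all $q_j$ are even, each component is parametrized by $\kappa=\lambda^2$,
$s_i=\pm\lambda\prod_{j\neq i}(x_i-x_j)^{q_j/2}$. In both cases every component is defined over $\QQ$,
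and $\cC$ is stable.

\emph{Two infinitely near triple points.} Take the tangent at $P$ as the line at infinity. The affine
equation becomes $y^3+a_2(x)y^2+a_4(x)y+a_6(x)$ with $\deg a_i\leq i$, and it defines a trigonal
curve~$T$. The plane is recovered by blowing up a point $p\notin E$ of the fiber at infinity $F$, and
contracting $F$ and~$E$. Either $p\notin T$, or $p$ is a smooth point of $T$ and the line at infinity is
a component of~$\cC$. So it suffices to deform $(T\cup E\cup F,p)$ equisingularly.

If $T$ has a non-simple point, its equation can be written as $\prod_{i=1}^3(y-c_i\ell^2)$, with $\ell$
linear and the $c_i$ distinct. Specify whether $F$ contains the singular point and whether $p\in T$.
Each choice gives an irreducible family defined over~$\QQ$.

Otherwise we use (E2) with $F$ marked. In the case excluded in Lemma~\ref{lem-ell}, the automorphism of
$S_5$ shows directly that $(T^\gamma,F^\gamma)\cong(T,F)$. It remains to follow~$p$. If $p\notin T$, it
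moves in a connected set. If $p\in T$ and $F$ is not transversal to $T$, then $p$ is determined by the
number $(T\cdot F)_p$. If $p\in T$ and $F$ is transversal, then $p$ moves, together with $F$, in a
Zariski open subset of a component of~$T$. This component is determined by its class on the elliptic
surface, so the deformation carries it to its conjugate.
\end{proof}

\section{Sextics with homeomorphic complements}\label{sec-degree}

\subsection{The boundary manifold}
\mbox{}

Let $\cC$ be a simple sextic, and let $\tilde V\to V$ be the minimal embedded resolution of the higher
points of~$B$. The reduced total transform $D\subset\tilde V$ is a nodal curve. Consider its plumbing
graph, with loops allowed. The \emph{weight} of a vertex is the Euler number of the normal bundle of the
normalized component. A vertex is \emph{principal} if it has positive genus or valency at least~$3$.
The other vertices form \emph{chains}, and those of valency one are \emph{leaves}.

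Let a rational component of $B$ have $\nu$ branches at nodes of $B$ and $\kappa$ points of
type~$\bA_{2k}$. Since $B\in|-2K_V|$, adjunction shows that its weight is
\begin{equation}\label{eq-weight}
-4+\nu-2\kappa .
\end{equation}
From this and the resolution of $\bA_n$ one reads off the following facts.
\begin{enumerate}
\item[(P1)] Vertices in chains have weight at most $-2$. Leaves that are components of $B$ have weight
at most~$-3$.
\item[(P2)] A higher point $\bA_n$ gives a principal vertex of valency $3$ and weight $-1$, called its
\emph{rupture vertex}. Attached to it is a chain of $k-1$ vertices of weight $-2$ ending in a leaf,
where $k=\frac{n+1}2$ for odd $n$ and $k=2$ for even~$n$. Each of its other two neighbors is principal
or has weight at most~$-3$.
\end{enumerate}
In particular, a principal vertex adjacent to a leaf of weight $-2$ is a rupture vertex, and it is
adjacent to only one such leaf.

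\begin{prop}\label{prop-reduction}
Let $\cC,\cC'$ be simple sextics with the same combinatorics and homeomorphic complements. Assume that
$\cC$ does not satisfy the hypothesis of Lemma~{\rm\ref{lem-lattice}}. Then there is a sextic
$\cC''\sim\cC'$ whose complement is algebraically isomorphic to $\PP^2\setminus\cC$.
\end{prop}

\begin{proof}
Write $\tilde V=N\cup_M X$, where $N$ is a plumbed neighborhood of $D$ and $M=\partial N$, and use
primes for~$\cC'$. The compact manifolds $X$, $X'$ have homeomorphic interiors. Hence there is a
homotopy equivalence of pairs $g:(X,M)\to(X',M')$.

\emph{Step 1: Seifert pieces.} The Euler characteristic of $\cC$ is $\mu-18\leq1$, so the graph has a
cycle or a vertex of positive genus. It also has a rupture vertex. Cut $M$ along one torus for each edge
or chain joining principal vertices. By (P1) and (P2) the pieces are Seifert manifolds with non-empty
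boundary over hyperbolic orbifolds, and the fibers on the two sides of each torus are not isotopic. So
this is the JSJ decomposition, $M$ is Haken, and the fibrations of the pieces are unique up to isotopy.
By Waldhausen's theorems~\cite{Wal67,Wal68}, after a homotopy $g|_M$ is a homeomorphism which maps
pieces to pieces and fibers to fibers.

\emph{Step 2: $g$ preserves orientation.} Suppose not. By Neumann's rule for reversing the
orientation~\cite{Neu}, a principal vertex of weight $e$ at which $j$ non-empty chains start corresponds
to one of weight $-e-j$. A chain with continued fraction $p/q$ corresponds to the dual chain
$p/(p-q)$. Thus a rupture vertex $v$ as in (P2) corresponds to a principal vertex $v'$ adjacent to a
leaf of weight~$-k$.

If $k=2$, then $v'$ is a rupture vertex too, and so $j=2$. By (P2), the second chain starts with weight
at most $-3$ at both $v$ and~$v'$. This is impossible for dual chains. Hence $B$ and $B'$ have no points
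$\bA_3$ and no points $\bA_n$ with $n$ even, and \eqref{eq-weight} gives $k\in\{3,4\}$.

If $k=4$, the leaf passes through a higher point of $B'$. Again $v'$ is a rupture vertex and $j=2$. The
second chain at $v$ is dual to the chain of weights $-2$ at $v'$, so it is a single leaf. This leaf is a
component of $\cC$ which meets the other components only at a point $\bA_7$. But a component of degree
$m$ meets them with total multiplicity $m(6-m)\neq4$.

Therefore all higher points have type $\bA_5$, and there are at least two of them. Each gives its own
vertex $v'$ adjacent to a leaf of weight $-3$. Such a leaf is either an exceptional curve over $\bE_7$
or $\bE_8$, or a component of $\cC'$ meeting the others only at a point $\bD_{2l}$ with $l\geq5$. In
each case $v'$ is the only principal exceptional vertex over that point. Thus
$\mu\geq2\cdot5+2\cdot7>19$, a contradiction.

\emph{Step 3: extension over $N$.} On a JSJ torus, the intersection number of the two oriented fibers
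has the same sign in $M$ and in $M'$. Since the graph is connected, $g$ preserves the orientation of all
the fibers or reverses all of them. Let $\varepsilon=\pm1$ accordingly.

Each chain determines a cone in the first homology of a torus. It is spanned by the two fibers or, if
the chain ends in a leaf, by the fiber and the meridian of the solid torus. By (P1), the meridians of
the curves of the chain are the rays of the minimal regular subdivision of this cone. Hence
$\varepsilon g_*$ matches them with the corresponding meridians in~$M'$. After an isotopy, $g|_M$ is
affine on each plumbing torus and is an orthogonal map of circle bundles over each component of~$D$.
It then extends radially to a homeomorphism $(N,D)\to(N',D')$. Together with $g$, this gives an
orientation-preserving homotopy equivalence $G:\tilde V\to\tilde V'$.

\emph{Step 4: the curve $\cC''$.} The map $G$ identifies the weighted graphs. So we can blow down the
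curves of $\tilde V$ that correspond to the exceptional curves of $\tilde V'\to\PP^2$. The result is a
smooth rational surface with $b_2=1$, that is, a plane. The image of $D$ is a sextic $\cC''$ with the
combinatorics of $\cC'$ and the complement of~$\cC$.

On both sides, blow up the nodes where two branches of odd multiplicity in the total transform of
$\cC''$, respectively $\cC'$, meet. Then take the double covers branched along the components of odd
multiplicity. These covers are determined by their values on meridians, so $G$ lifts to a homotopy
equivalence $\hat G$ between them. The isometry $\varepsilon\hat G_*$ matches the classes of the curves
lying over $D$ and $D'$. The two K3 surfaces are obtained by blowing down corresponding curves among
these, and $6h$ is the class of the total transform. Hence $\cC''$ and $\cC'$ have isomorphic
homological types, and Theorem~\ref{thm-deg} applies.
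\end{proof}

\subsection{Cremona transformations between simple sextics}
\mbox{}

Let $\phi$ be an isomorphism between the complements of two simple sextics $\cC,\cC'$. Denote by
$Z\subset\cC$ and $Z'\subset\cC'$ the curves contracted by $\phi$ and $\phi^{-1}$. For a component
$\Gamma$ of $B$ put $w(\Gamma)=\Gamma\cdot(B-\Gamma)$, computed on~$V$.

\begin{lema}\label{lem-cremona}
The map $\phi$ extends to an isomorphism $(V,B)\to(V',B')$. Every component $\Gamma$ of $Z$ is smooth
and rational in $V$, with $w(\Gamma)\leq3$. If $\phi$ is not linear, then $\cC$ has a triple point,
and $Z$ is neither empty, nor a line, nor a smooth conic.
\end{lema}

\begin{proof}
On a resolution $W$ of $\phi$ dominating $V$ and $V'$, write the pull-back of $2K_{\PP^2}+\cC$ as
$2K_W+\Delta$. As $B$ has only double points, the coefficients of $\Delta$ are $1$ on the components of
$B$ and at most $0$ elsewhere. Define $\Delta'$ likewise. The divisor $\Delta-\Delta'$ is numerically
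trivial. Its push-forward to the first plane is effective, hence zero. So it is exceptional, and
therefore it vanishes. Thus neither $V\dashrightarrow V'$ nor its inverse contracts a curve, and this
map is an isomorphism. A component $\Gamma$ of $Z$ is exceptional for $V'\to\PP^2$. So it is smooth and
rational, and $w(\Gamma)=\Gamma^2+4\leq3$ by adjunction.

If $V=\PP^2$ or $Z=\emptyset$, then $\phi$ is linear. Suppose that $Z$ is irreducible of degree
$e\leq2$. Since $\PP^2\setminus Z\cong\PP^2\setminus Z'$, the curve $Z'$ is also irreducible of
degree~$e$. It is an exceptional curve of $V\to\PP^2$; let $(v_1,\dots,v_j)$ be the multiplicity
sequence of its curvettes. The net defining $\phi$ has multiplicities $ev_i$, so its degree $\delta$
satisfies
\[
\delta^2-1=e^2\sum v_i^2,\qquad 3(\delta-1)=e\sum v_i .
\]
Among the sequences in \S\ref{ss-simple}, the only solutions are $v_i=1$ with $(e,j,\delta)=(1,3,2)$ or
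$(2,6,5)$. So the base points lie over a point $\bD_n$. Being contracted, $Z$ passes through exactly
$\delta=j-1\geq2$ of them. This contradicts~(V2).
\end{proof}

\begin{prop}\label{prop-cremona}
Let $\cC,\cC'$ be simple sextics with isomorphic complements. If $\cC'\sim\cC^\gamma$ for some
$\gamma\in\Aut(\CC)$, then $\cC'\sim\cC$.
\end{prop}

\begin{proof}
We may assume that the isomorphism $\phi$ is not linear, and we are done whenever $\cC$ is stable. If
$\cC$ is irreducible, then $\cC'$ is projectively equivalent to it by \cite[Corollary~1.2]{Hem}.
Otherwise $\cC$ is a union of two cubics, or the degrees of its components are $(5,1)$, $(4,2)$,
$(4,1,1)$ or $(2,2,2)$. By Lemma~\ref{lem-cremona}, the following four cases are exhaustive.

\smallskip
\emph{Case 1: $\cC$ is a union of two reducible cubics.} If $\cC$ contains a triangle, or a conic and a
transversal line, take this cubic as $\cC_1$ in (E1). Then $F_1$ is not special and $F_2$ is not of type
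$I_1$, so $\cC$ is stable. Otherwise $\cC$ consists of two conics and two common tangents. Such a simple
sextic has no triple point, contrary to Lemma~\ref{lem-cremona}.

\smallskip
\emph{Case 2: $\cC=\cC_1\cup\cC_2$, where at least one of the two cubics is irreducible.} Suppose first
that $F_1$ and $F_2$ are both special. Then each $\cC_i$ has a single singular point $s_i$. It is a
cusp, a tacnode (conic and tangent line), or a node or triple point not lying on the other cubic
$\cC_j$. Let $\Gamma\subset\cC_i$ be a component of $Z$. The intersections of $\Gamma$ with $\cC_j$ away
from $s_1,s_2$ count fully in $w(\Gamma)$. Each of $s_1,s_2$ that lies on $\Gamma$ contributes at least
$1$ to $w(\Gamma)$. Moreover $(\Gamma\cdot\cC_j)_{s_j}\leq3$. The number $(\Gamma\cdot\cC_j)_{s_i}$ is
at most $3$ for a cubic, at most $1$ for a conic, and $0$ for one of three concurrent lines. Hence
$w(\Gamma)\geq5$ for a cubic, $w(\Gamma)\geq4$ for a conic, and $w(\Gamma)\geq4$ for one of three
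concurrent lines unless it contains~$s_j$. So $Z$ is at most one line, contrary to
Lemma~\ref{lem-cremona}.

By (E1), it follows that $\cC$ is stable unless one fiber, say $F_1$, has type $I_1$ and the elliptic
surface is $S_5$ for every curve rigidly isotopic to~$\cC$. Assume this. Since $\cC$ has a triple
point, $F_2$ has type~$I_5$. As $S_5$ has finitely many negative curves, all curves rigidly isotopic to
$\cC$ are projectively equivalent. Changing $\gamma$ by complex conjugation if necessary, we may then
take $\cC'=\cC^\gamma$. In $V$, the curve $\cC_1$ is the only singular component of $B$, and the
elliptic pencil is spanned by $\cC_1$ and $B-\cC_1$. So $\phi$ induces an automorphism of $S_5$ taking
$(F_1,F_2)$ to $(F_1^\gamma,F_2)$. On the base it has the form $t\mapsto\lambda t$, and no such map
exchanges the roots of $t^2-11t-1$. Hence $F_1^\gamma=F_1$. Since $\gamma$ fixes all negative curves,
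$\cC^\gamma$ is projectively equivalent to~$\cC$.

\smallskip
\emph{Case 3: $\cC$ is not a union of two cubics, and $Z$ contains a component $\Gamma$ of maximal
degree.} We claim that no higher point of $B$ lies on $\Gamma$. For a singular point $p$ of $\cC$ on
$\Gamma$, let $i_p=(\Gamma\cdot(\cC-\Gamma))_p$, and let $w_p\geq1$ be the contribution to $w(\Gamma)$
of the points over~$p$. Suppose that $\Gamma$ has a higher point over $p$. By (V1)--(V4), $w_p\geq2$ and
$i_p\leq w_p$. Now $w(\Gamma)\leq3$, while the $i_p$ add up to $5$ for a quintic and to $8$ for a
quartic or a conic. So $w_p=2$, and $\Gamma$ contains exactly one more singular point $q$ of $\cC$. It
has $w_q=1$, hence $\Gamma$ has one branch at~$q$.

For a quartic or a conic, $i_q\geq6$. Then $q$ is a point $\bD_{2k}$ with $k=i_q$, at which $\Gamma$ has
contact $k-1\geq5$ with another component. The three branches lie on different components, because the
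components of $\cC-\Gamma$ are smooth. So this is a contact between a quartic and a line or between two
conics, which contradicts B\'ezout's Theorem. For a quintic, $\cC-\Gamma$ is a line and $i_q\geq3$.
Then $q$ is a point $\bE_7$ at an ordinary cusp of $\Gamma$. Since $\Gamma$ is rational, its
$\delta$-invariant at $p$ is $5$. Thus $p$ is a point $\bD_{13}$ and $\mu\geq20$. This proves the claim.

For degrees $(5,1)$, $(4,2)$ and $(4,1,1)$ every higher point would lie on $\Gamma$. For $(2,2,2)$ every
higher point would lie on two conics, and $Z$ contains at least two of the three. In all cases $B$ has
no higher point, and $\cC$ is stable by Lemma~\ref{lem-lattice}.

\smallskip
\emph{Case 4: $\cC=Q\cup L_1\cup L_2$ with $Q$ an irreducible quartic, and $Z=L_1\cup L_2$.} If $Z'$
contains the quartic $Q'$ of $\cC'$, then $B\cong B'$ has no higher point by Case~3. So assume that
$Z'$ is a pair of lines too. Let $P$ and $P'$ be the singular points of $Z$ and $Z'$. The isomorphism
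$\PP^2\setminus Z\cong\PP^2\setminus Z'$ preserves units, so it takes the pencil of lines through $P$
to the pencil through~$P'$. If $P\notin Q$, then $P$ is still a base point of this pencil on $V$. It
then corresponds to $P'$, and $\phi$ is a local isomorphism at $P$, which is absurd. Hence $P$ is a
smooth point of $Q$, and likewise $P'$ of~$Q'$.

Blow up $P$, and perform the elementary transformation at the point where $Q$ meets the exceptional
section. The quartic becomes a trigonal curve $T$, and its tangent at $P$ is contracted to a double
point $p$ of~$T$. The lines $L_1,L_2$ determine fibers $F_1=\{t=0\}$ and $F_2=\{t=\infty\}$, which
contain no triple point of~$T$. The sextic is recovered from $(T,F_1\cup F_2,p)$. Do the same for
$\cC'$. Then $\phi$ becomes an isomorphism outside the two fibers, which preserves $E$ and takes $T$
to~$T'$. In suitable coordinates it is $y\mapsto t^ny$, and $n=0$ because there are no triple points on
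$t=0$. So $\cC'$ is given by $(T,F_1\cup F_2,p')$.

Since $\phi$ is not linear, $p'\neq p$. If one of these points lay outside $F_1\cup F_2$, then $\phi$
would match the tangents at $P$ and $P'$, giving $p'=p$. So we may assume $p\in F_1$ and $p'\in F_2$.
The Kodaira type of the fiber of the line transversal to the quartic at $P$ is determined by the
combinatorics. Therefore $F_1$ and $F_2$ have the same type, which is $I_n$ ($n\geq2$), $III$ or $IV$.

For $I_n$, the curve $\cC$ is stable by (E2). For $IV$, after rescaling $t$ the equation of $T$ is
$y^3+at^2y+t^2(b_0+b_1t+b_0t^2)$. The automorphism of $T$ lifting $t\mapsto1/t$ exchanges $p$ and $p'$,
so $\cC'$ is projectively equivalent to~$\cC$.

For $III$, the substitution $y=t\xi$ turns the equation into
\[
\ell_2(\xi)t^2+c(\xi)t+\ell_0(\xi)=0,
\]
where $c$ is a monic cubic and $\ell_0,\ell_2$ have degree~$1$. Passing from $\cC$ to $\cC'$ exchanges
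$\ell_0$ and $\ell_2$, and rescaling $t$ replaces them by $\lambda\ell_0,\lambda^{-1}\ell_2$. If they are
proportional we are done. Otherwise the singular points of $T$ outside $F_1\cup F_2$ are one point
$\bA_{m-1}$ for each root of multiplicity $m\geq2$ of $\Delta=c^2-4\ell_0\ell_2$. Every monic
polynomial $\Delta$ of degree~$6$ is uniquely $c^2-q$, with $c$ monic and $\deg q\leq2$. Those with
prescribed root multiplicities for which $q$ has two distinct roots form a connected set. Moving in it
deforms both $\cC$ and $\cC'$ equisingularly. If $\Delta$ is real and the roots of $q$ are not, then
$\cC'$ is projectively equivalent to the complex conjugate of~$\cC$. So it suffices to find one such
$\Delta$ in our set.

The multiplicities are not all even, since $q\neq0$. If they are $(3,3)$, take $\Delta=(\xi^2+1)^3$,
for which $q=-\frac34\xi^2-1$. Otherwise there is a simple root. For $\xi^5(\xi+4)$ one has
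$q=20\xi^2-16\xi+16$, and it is enough to split the root $0$ into nearby real roots of the required
multiplicities.
\end{proof}

\subsection{The possible degrees}
\mbox{}

The Eyral-Oka curves $\cC_\pm$ are the real irreducible sextics with singularities
$2\bE_6+\bA_5+\bA_2$ given, for $a=\pm\sqrt3$, by
\[
y^2\left(y-\frac{x^2-1}{4}\right)^2+\frac12\left(\frac{2a}{3}y-\frac{2a+3}{24}(x^2-1)\right)^3=0 .
\]
By \cite[\S1]{AC} they are not rigidly isotopic, and their affine parts are exchanged by
\begin{equation}\label{eq-auto}
(x,y)\longmapsto\left(x,\frac{x^2-1}{4}-y\right).
\end{equation}
Let $L$ be the line at infinity.

\begin{thm}\label{thm-degree}
A complement-equivalent arithmetic Zariski pair of degree $d$ exists if and only if $d\geq7$. For each
$d\geq7$ there is one with algebraically isomorphic complements. For $d=7$ one can take
$\cC_+\cup L$ and $\cC_-\cup L$.
\end{thm}

\begin{proof}
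There are no Zariski pairs for $d\leq5$ by~\cite{Deg90}. Let $\cC$ and $\cC^\gamma$ be sextics with
homeomorphic complements. If Proposition~\ref{prop-nonsimple} or Lemma~\ref{lem-lattice} applies, then
$\cC^\gamma\sim\cC$. Otherwise Proposition~\ref{prop-reduction} gives a sextic $\cC''\sim\cC^\gamma$
whose complement is isomorphic to that of $\cC$, and $\cC''\sim\cC$ by Proposition~\ref{prop-cremona}.
In all cases the two embeddings are homeomorphic.

Conversely, suppose that $\cC_+$ and $\cC_-$ had homeomorphic complements. The curve $B$ of $\cC_+$ has
four higher points. So Proposition~\ref{prop-reduction} and Hemmig's theorem would give
$\cC_+\sim\cC_-$. This is false, because the curves are real and not rigidly isotopic. Now add to
$\cC_\pm$ the line $L$ and the $d-7$ lines $x=2,\dots,x=d-6$. The resulting curves of degree $d$ are
Galois conjugate, and \eqref{eq-auto} is an isomorphism of their complements. A homeomorphism of the
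embeddings would preserve irreducible components and their degrees. So it would take $\cC_+$ to
$\cC_-$, which is impossible.
\end{proof}

\section{Complement-equivalent tuples over number fields}\label{sec-field}

Let $K=\QQ(\alpha)$, with $\alpha\neq0,1$. We will construct one affine curve over $\QQ$ and close it
up in the coordinates $(x,y-\sigma(\alpha)x^2)$, one system for each embedding $\sigma:K\to\CC$. The
embedding will be recovered from a Belyi map attached to a singular point at infinity.

\subsection{Construction of the curves}
\mbox{}

The first lemma adapts Lenstra's proof that the Galois action on plane trees is faithful,
see~\cite{Sch}.

\begin{lema}\label{lem-belyi}
For some $m$ there are coprime $A,B\in K[t]$, of degrees $2m$ and $3m$ and with $\deg(A^3-B^2)=6m$,
such that $\beta=A^3/(A^3-B^2)$ has the following properties.
\begin{enumerate}
\item[\rm(1)] It is unramified outside $0,1,\infty$, all its ramification indices over $0$ are $3$, all
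those over $1$ are $2$, and it has at least three poles.
\item[\rm(2)] The coverings $\beta^\sigma$ and $\beta^\tau$ are isomorphic only if $\sigma=\tau$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $r\in K[t]$ have derivative $t^3(t-1)^2(t-\alpha)$. By Belyi's algorithm~\cite{Bel} there is a
non-constant $p_0\in\QQ[t]$ such that the finite critical values of $p=p_0\circ r$ lie in $\{0,1\}$.
Let
\[
J(\lambda)=\frac{4(\lambda^2-\lambda+1)^3}{27\lambda^2(\lambda-1)^2},
\]
a Galois covering of degree~$6$. Put $\beta=J\circ p\circ\nu$, with $\nu\in\mathrm{PGL}_2(\QQ)$ chosen so
that $\beta(\infty)\neq0,1,\infty$. Write $p\circ\nu=u/v$ in lowest terms. Then $m=\deg p$,
$A=u^2-uv+v^2$ and $B=\frac12(u+v)(u-2v)(2u-v)$ satisfy the conditions on degrees and~(1).

An isomorphism of coverings gives M\"obius maps $\psi,s$ with $p^\sigma\circ\psi=s\circ p^\tau$. The
only totally ramified point of $p$ is $\infty$, so $\psi$ and $s$ are affine. Two right composition
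factors of the same degree of a polynomial differ by an affine map, as one sees by comparing the top
coefficients. This applies to $r^\sigma\circ\psi$ and $r^\tau$. Hence $\psi$ matches the critical points
of $r^\tau$ and $r^\sigma$, with their multiplicities. So it fixes $0$ and $1$, and
$\sigma(\alpha)=\tau(\alpha)$.
\end{proof}

Let $\Pi=\ZZ/3*\ZZ/2$ be the fundamental group of $\CC$ with orbifold points of orders $3$ and $2$ at
$0$ and~$1$. By (1), $\beta^\sigma$ corresponds to a non-abelian free subgroup $H_\sigma\subset\Pi$ of
index $6m$, well defined up to conjugation. By (2), these subgroups are pairwise non-conjugate. The
outer automorphism group of $\Pi$ has order~$2$. It is generated by complex conjugation, which takes
$H_\sigma$ to~$H_{\bar\sigma}$.

Let $\varphi$ be the minimal polynomial of $\alpha$. Choose $\mathbf A,\mathbf B\in\QQ[s,t]$, of degrees
$2m$ and $3m$ in $t$, with $\mathbf A(\alpha,\varphi'(\alpha)t)=A(t)$ and
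$\mathbf B(\alpha,\varphi'(\alpha)t)=B(t)$. For a large integer $k$, consider the polynomials
\begin{equation}\label{eq-fg}
\begin{aligned}
f&=x^{2k}\,\mathbf A\bigl(y/x^2,\,x^2\varphi(y/x^2)\bigr)+\ell_1(x,y),\\
g&=x^{3k}\,\mathbf B\bigl(y/x^2,\,x^2\varphi(y/x^2)\bigr)+\ell_2(x,y).
\end{aligned}
\end{equation}
Here $\lambda=(\ell_1,\ell_2)$ runs over the space $\Lambda\cong\CC^6$ of pairs of polynomials of degree
at most~$1$. Let $T_\lambda\subset\CC^2$ be the curve $f^3=g^2$, and $U_\lambda$ its complement.

Fix an embedding of $K$ and put $t=y-\alpha x^2$. Let $\cC\subset\PP^2$ be the closure of $T_\lambda$ in
the coordinates $(x,t)$, together with the line at infinity~$L$. With $\eta=t/x^2$ one has
$y/x^2=\alpha+\eta$ and $x^2\varphi(y/x^2)=t\,(\varphi'(\alpha)+O(\eta))$. Therefore
\begin{equation}\label{eq-expansion}
f=x^{2k}\Bigl(A(t)+\sum_{i\leq2m,\ j\geq1}c_{ij}\,t^i\eta^j\Bigr)+\ell_1,
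\end{equation}
and similarly for $g$. For $k$ large this has the following consequences.
\begin{enumerate}
\item[(I1)] The form of top degree of $f^3-g^2$ in $(x,t)$ is a non-zero multiple of $x^{6k}t^{6m}$,
independent of~$\lambda$. The singular points of $\cC$ on $L$ are $Q=[1:0:0]$ and $P=[0:1:0]$.
\item[(I2)] In the coordinates $z=1/x$, $w=t/x$ at $Q$, the initial forms of $z^{2k+2m}f$ and
$z^{3k+3m}g$ are the coprime forms $z^{2m}A(w/z)$ and $z^{3m}B(w/z)$. Let $E$ be the exceptional curve
of the blow-up of~$Q$. Then $j=f^3/(f^3-g^2)$ is a holomorphic map to $\PP^1$ near $E$, and
$j|_E=\beta$.
\item[(I3)] The multiplicity of $\cC$ at $Q$ is $6m+1$. Its multiplicity at $P$ is larger, because
$\deg_t(f^3-g^2)$ is bounded independently of~$k$.
\end{enumerate}

\subsection{The fundamental group}
\mbox{}

The complement of the cusp $u^3=v^2$ in $\CC^2$ has the braid group $\mathbb B_3$ as fundamental group.
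The function $u^3/(u^3-v^2)$ identifies $\Pi$ with the quotient of $\mathbb B_3$ by its center. The next
result is in the spirit of Oka's computation for generic curves of torus type~\cite{Oka}.

\begin{prop}\label{prop-group}
For $\lambda$ outside a hypersurface of $\Lambda$, the polynomial $f^3-g^2$ is irreducible and the map
$(f,g)$ induces an isomorphism $\pi_1(U_\lambda)\to\mathbb B_3$.
\end{prop}

\begin{proof}
Let $\mathcal U\subset\CC^2\times\Lambda$ be the union of the $U_\lambda$. We can use $f$ and $g$ as
coordinates instead of the constant terms of $\ell_1,\ell_2$. Then $\mathcal U$ is the product of
$\CC^6$ and the complement of the cusp. So we must show that $\pi_1(U_\lambda)\to\pi_1(\mathcal U)$ is
an isomorphism.

Consider the pairs $(p,\lambda)$ such that $f^3-g^2$ and its differential in $x,y$ vanish at~$p$. At any
point $p$ the $1$-jets of $f$ and $g$ can be prescribed arbitrarily. So the pairs with $f=g=0$ form an
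irreducible variety of dimension $6$ which dominates $\Lambda$, and the remaining pairs form a set of
dimension~$5$. It follows that $f^3-g^2$ is reduced outside a subset of codimension $2$ in~$\Lambda$.

Choose a hypersurface $D$ containing this subset, outside which $\mathcal U\to\Lambda$ is a locally
trivial fibration. By (I1) there is a continuous section $s$ over all of $\Lambda$, given by
$x=t\gg0$. Hence the part of $\mathcal U$ over $\Lambda\setminus D$ has fundamental group
$\pi_1(U_\lambda)\rtimes\pi_1(\Lambda\setminus D)$. The preimage in $\mathcal U$ of each component of
$D$ is irreducible. So $\pi_1(\mathcal U)$ is obtained by killing the lifts by $s$ of the meridians
of~$D$. These generate $\pi_1(\Lambda\setminus D)$, and it is enough to see that they act trivially.

Let $\lambda_0$ be a general point of a component of $D$. The corresponding polynomial is reduced, so
some line through $s(\lambda_0)$ is transversal to the projective curve. For $\lambda$ close to
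$\lambda_0$ this line is still transversal. By Zariski's theorem, $\pi_1(U_\lambda)$ is generated by
loops in it. These loops can be chosen independently of $\lambda$, so a small meridian around
$\lambda_0$ acts trivially. Finally, $T_\lambda$ is irreducible because $H_1(U_\lambda)=\ZZ$.
\end{proof}

\begin{thm}\label{thm-field}
For every number field $K$ there is a curve $\cC\subset\PP^2$ defined over $K$, the union of a line and
an absolutely irreducible curve, such that:
\begin{enumerate}
\item[\rm(1)] The complements $\PP^2\setminus\cC^\sigma$, for $\sigma:K\to\CC$, are all isomorphic to
one affine surface defined over $\QQ$, whose fundamental group is~$\mathbb B_3$.
\item[\rm(2)] The pairs $(\PP^2,\cC^\sigma)$ and $(\PP^2,\cC^\tau)$ are homeomorphic if and only if
$\tau=\sigma$ or $\tau=\bar\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\lambda$ with rational coefficients as in Proposition~\ref{prop-group}. The curve $\cC^\sigma$ is
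obtained from the same $T_\lambda$ in the coordinates $(x,y-\sigma(\alpha)x^2)$, which proves~(1). Let
$\rho:\pi_1(U_\lambda)\to\Pi$ be the quotient by the center. It is induced by~$j$.

Let $G_\sigma$ be the local fundamental group of the complement of $\cC^\sigma$ at $Q$. It is the group
of an algebraic link. The JSJ pieces of the link exterior correspond to the exceptional curves of
valency at least $3$ in the minimal embedded resolution~\cite{EN}. By (I2), the strict transform of
$\cC^\sigma$ meets $E$ at the poles of $\beta^\sigma$ and, transversally, at $E\cap L$. So $E$ gives a
piece $E^\circ\times\mathbb S^1$, where $E^\circ$ is the complement of these points. Since $j$ extends
across $E^\circ$ as $\beta^\sigma$, the image in $\Pi$ of the group of this piece is $H_\sigma$. Every
other piece lies near a pole of $\beta^\sigma$. There $j$ takes values in a punctured disk around
$\infty$, so the image of its group is cyclic.

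Let $\Phi:(\PP^2,\cC^\sigma)\to(\PP^2,\cC^\tau)$ be a homeomorphism. It preserves $L$, and by (I3) it
preserves~$Q$. It induces an automorphism $\theta$ of $\Pi$ and an isomorphism $G_\sigma\to G_\tau$,
which are compatible with $\rho$ up to conjugation. The group of $E^\circ\times\mathbb S^1$ has
non-trivial center. So its image in $G_\tau$ lies in the centralizer of a non-trivial element. This
centralizer maps to a subgroup of $\Pi$ containing a conjugate of $\theta(H_\sigma)$, so it is not
abelian. In the group of a compact orientable irreducible $3$-manifold with toroidal boundary, a
non-abelian centralizer of a non-trivial element is conjugate into the group of a Seifert
piece~\cite[Theorem~2.5.1]{AFW}. The other pieces have cyclic image, so this must be the piece of~$E$.

Thus $\theta(H_\sigma)$ is contained in a conjugate of $H_\tau$. They have the same index, so they
coincide. Hence $H_\tau$ is conjugate to $H_\sigma$ or to $H_{\bar\sigma}$, and
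$\tau\in\{\sigma,\bar\sigma\}$. The converse is given by complex conjugation.
\end{proof}

\subsection{Final comments}
\mbox{}

If $K$ has at least three archimedean places, no irreducible curve has conjugates with isomorphic
complements satisfying Theorem~\ref{thm-field}(2). This follows from the next result, whose proof
refines an argument of Hemmig~\cite[\S2]{Hem}.

\begin{prop}\label{prop-irr}
Among three irreducible curves $\cC_1,\cC_2,\cC_3$ with the same combinatorics and algebraically
isomorphic complements, two are rigidly isotopic.
\end{prop}

\begin{proof}
We may assume that the isomorphisms $\PP^2\setminus\cC_1\to\PP^2\setminus\cC_i$, $i=2,3$, are not
linear. By a lemma of Blanc~\cite{Bla} (see \cite[\S2]{Hem}), their minimal resolutions $W_i$ are
towers: each center lies on the previous exceptional curve. The boundary of the complement in $W_i$ is
$\cC_1\cup\mathcal E\cup\cC_i$, where $\cC_1$ and $\cC_i$ are $(-1)$-curves and $\cC_i$ is the last
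exceptional curve. Both $\cC_1\cup\mathcal E$ and $\mathcal E\cup\cC_i$ have simple normal crossings.

Suppose that for some $i$ the whole boundary has simple normal crossings. Then $\cC_1$ is a smooth
rational curve of self-intersection at least $-1$ on its minimal embedded resolution, so
$H^1(\mathcal O(\cC_1))=0$ there. The same holds for every curve with this combinatorics. Such curves
are therefore parametrized by an open subset of a projective bundle over an open subset of the variety
of clusters with given proximity relations. That variety is irreducible, so all these curves are
rigidly isotopic.

Otherwise $\cC_1$ meets $\cC_i$ in $W_i$ for $i=2,3$, so all centers lie on the strict transforms
of~$\cC_1$. Then $W_i$ is obtained from the minimal resolution of the singularities of $\cC_1$ by $n$
more blow-ups along one branch, and $n$ is determined by $\cC_1^2=-1$. If $n>0$, the first of these
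centers is the only point where the total transform fails to have normal crossings. Hence $W_2=W_3$,
and $\cC_2$ and $\cC_3$ are projectively equivalent.
\end{proof}

Whether two irreducible curves can form a complement-equivalent arithmetic Zariski pair is not decided
here.

\end{document}
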